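\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[round,authoryear]{natbib}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\im}{\mathrm i}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[SVARs with unrestricted common volatility]{Identification in SVARs with non-Gaussian Shocks and Unrestricted Common Volatility}
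\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Non-Gaussianity identifies a structural VAR when the shocks are independent, but a common volatility factor makes them dependent. If volatility responds to the current shocks, they need not even be uncorrelated, and both higher-order moment conditions and proxy exclusion restrictions can fail. We show that identification of the impact matrix needs no assumption on the common volatility. Let the innovations be $u_t=\tau_tB\xi_t$, where $\xi_t$ has independent standardized components with bounded densities and $\tau_t$ is any positive random variable. It may depend on $\xi_t$ and need not have moments. With five or more variables, the law of the direction $u_t/|u_t|$ identifies the impact vector of every non-Gaussian shock. The matrix $B$ is identified up to signs, ordering and one overall scale if and only if at most one shock is Gaussian. The identifying restrictions are explicit moment conditions from which $\tau_t$ cancels. With smooth positive densities, a minimum-distance estimator converges at rate $T^{-1/2}$. The theorem is false with two or three variables. With four variables we prove local identification only.
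\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A structural vector autoregression (SVAR) converts forecast errors into impulse responses through an impact matrix $B$, which second moments do not determine. If the structural shocks are independent and at most one is Gaussian, the Darmois--Skitovich theorem determines $B$ up to the signs and order of its columns \citep{comon}. This fact underlies the non-Gaussian SVARs of \citet{lms} and \citet{gmr}. \citet{junare} combines its third- and fourth-order implications with external instruments, so that the instrument names a shock and non-Gaussianity sharpens its estimate.

A central objection to this approach is that macroeconomic shocks become large together \citep{mpq}. A common volatility factor describes much of this co-movement \citep{ccm}, and it is a standard way of treating the pandemic observations \citep{lp}. Such a factor violates independence. It also defeats identification through heteroskedasticity, which needs variances that move out of proportion. Moreover, volatility is unlikely to be exogenous: \citet{lmn} find that macroeconomic uncertainty often rises in response to other shocks.

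We therefore ask what non-Gaussianity identifies when the common volatility is left unrestricted. The innovations are
\[
u_t=\tau_tB\xi_t ,
\]
where $\xi_t\in\R^n$ has independent components and $\tau_t$ is a positive scalar about which nothing else is known. The length of $u_t$ can then have any distribution, and only its direction $u_t/|u_t|$ is informative. The characteristic function of $B\xi_t$, on which the classical argument operates, is not observed. We obtain three results.

\textit{First}, directions suffice when $n\ge5$. They identify the impact vector of every non-Gaussian shock, however many of the other shocks are Gaussian. Apart from one overall scale, the identified set is the one that would be obtained if $\tau_t$ were observed. We do not require any particular cumulant to be nonzero, or the shocks to have more than two moments. The result is constructive: the identified set is the solution set of two families of moment conditions in which $\tau_t$ cancels observation by observation.

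\textit{Second}, a lower bound on the dimension is unavoidable. For $n=2$ and $n=3$ we exhibit observationally equivalent structures that have no Gaussian shock and different impact vectors. For $n=4$ we prove local identification and leave global identification open.

\textit{Third}, discarding the lengths does not cost the parametric rate. For smooth positive densities, a minimum-distance estimator of the impact vectors converges at rate $T^{-1/2}$. When the innovations are observed, its finite-sample distribution is the same for every volatility process.

Section~\ref{sec:id} sets out the model and the identification results. Section~\ref{sec:small} treats small systems, Section~\ref{sec:est} treats estimation, and Section~\ref{sec:concl} concludes. Appendix~\ref{app:prelim} collects notation and standard facts, and Appendix~\ref{app:proofs} contains the proofs.

\subsection{Related Literature}

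The closest identification results concern exogenous volatility. \citet{mz} identify common variance models from zero restrictions on a moment or cumulant tensor. They take the volatility to be independent of $\xi_t$ and impose genericity conditions on the tensor. \citet{rsz} extend generic identification to pairwise mean independent shocks. Both papers allow each shock to have its own volatility, which we allow only when relative volatilities are predetermined (Remark~\ref{rem:garch}). Both need the shocks $\tau_t\xi_t$ to be uncorrelated, which fails in our model. \citet{fmp} identify one shock that is independent of the others, an assumption that a common volatility factor also violates. Identification through heteroskedasticity \citep{sf,rigobon,lewis} does not apply when the variances are proportional.

Since $\tau_t$ may be a function of $\xi_t$, our model is nonlinear in the independent shocks. \citet{kpm} show that independence and non-Gaussianity carry essentially no identifying information under unrestricted nonlinearity. We find that an unrestricted nonlinearity in the length of the innovation leaves the identification of $B$ intact.

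Inference from directions alone goes back at least to \citet{tyler}, whose estimator recovers $BB'$ up to scale when $\xi_t$ is Gaussian. Our proof draws on the characterization literature. \citet{kotlarski} recovers the laws of three independent variables from their ratios, in known coordinates. \citet{klr} characterize the normal law by a vanishing regression of the sample mean on the residuals. For identically distributed samples of size at least six, \citet{zinger} characterizes it through the studentized residuals, and \citet{kz} give a version of the Kagan--Linnik--Rao theorem with a nuisance scale. The idea of removing a scale through ratios of disjoint differences belongs to that literature. Lemma~\ref{lem:reg} applies it to different marginal laws and unknown coefficients, and uses a further argument to reach five variables. We know of no earlier result that recovers an unknown mixing matrix from directions under non-Gaussianity alone.

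\section{Volatility-free identification}\label{sec:id}

This section states the model, introduces the moment conditions, and characterizes their solutions (Theorem~\ref{thm:main}). Identification of the full SVAR and of a target shock follow as corollaries.

\subsection{SVAR setup}

For $t\in\mathbb Z$, let
\begin{equation}\label{eq:svar}
y_t=\nu+A_1y_{t-1}+\dots+A_py_{t-p}+u_t,\qquad u_t=B\varepsilon_t,\qquad \varepsilon_t=\tau_t\xi_t ,
\end{equation}
where $y_t\in\R^n$, $n\geq 2$, and $B$ is nonsingular. Column $i$ of $B$ is the \emph{impact vector} of shock $i$. It gives the relative responses of the variables to $\xi_{i,t}$ at a given level of volatility. Let $\mathcal F_t=\sigma(y_s,\xi_s:s\le t)$.

\begin{assumption}\label{as:xi}
The vectors $\xi_t$ are identically distributed, and $\xi_t$ is independent of $\mathcal F_{t-1}$. Its components are independent, with mean zero, unit variance and bounded densities $f_1,\dots,f_n$.
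\end{assumption}

\begin{assumption}\label{as:tau}
$0<\tau_t<\infty$ almost surely.
\end{assumption}

We call shock $i$ Gaussian if $\xi_{i,t}$ is Gaussian. Assumption~\ref{as:tau} allows $\tau_t$ to depend on the past, on the current shocks and on other sources of randomness. It also allows breaks, trends and infinite moments.

\begin{remark}[Failure of the usual restrictions]
Let the shocks be symmetric and let $\tau_t=1+\ind\{\xi_{1,t}\xi_{2,t}>0\}$, so that volatility doubles when two shocks have the same sign. Then $u_t$ is i.i.d.\ with mean zero, but $\E[\varepsilon_{1,t}\varepsilon_{2,t}]>0$. No rescaling of the columns of $B$ makes it a rotation of the Cholesky factor of $\E[u_tu_t']$. Even the perfect instrument $m_t=\xi_{1,t}$ has $\E[m_t\varepsilon_{2,t}]>0$, so the proxy exclusion restriction fails as well.
\end{remark}

The next assumption is used only to separate $u_t$ from the autoregressive part of \eqref{eq:svar}.

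\begin{assumption}\label{as:centre}
Either (a) $\E[u_t\mid y_{t-1},y_{t-2},\dots]=0$, or (b) each $\xi_{i,t}$ is symmetric.
\end{assumption}

Part (a) is the usual martingale difference condition. Under part (b), adverse shocks may raise volatility, so that $u_t$ is skewed and has a nonzero conditional mean.

\subsection{Moment conditions}

A Borel function $h$ has \emph{degree} $s$ if $h(ax)=a^sh(x)$ for all $a>0$. For a nonsingular candidate matrix $C$, put $e_t=C^{-1}u_t$. Write $e_{-j,t}$ for $e_t$ without coordinate $j$, and $e_{-jk,t}$ for $e_t$ without coordinates $j$ and $k$. We impose two groups of conditions:
\begin{align}
\E\bigl[e_{j,t}\,h(e_{-j,t})\bigr]&=0 &&\text{for all $j$ and all $h$ of degree $-1$},\label{eq:M1}\\
\E\bigl[(e_{j,t}^2-e_{k,t}^2)\,h(e_{-jk,t})\bigr]&=0 &&\text{for all $j\ne k$ and all $h$ of degree $-2$}.\label{eq:M2}
\end{align}
They are required whenever $e_{j,t}h$, respectively $(e_{j,t}^2+e_{k,t}^2)h$, is integrable.

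Each integrand has degree zero in $u_t$, so it does not involve $\tau_t$. At $C=B$ we may therefore replace $e_t$ by $\xi_t$, and the conditions follow from
\begin{equation}\label{eq:weak}
\E[\xi_{j,t}\mid\xi_{-j,t}]=0,\qquad \E[\xi_{j,t}^2\mid\xi_{-j,t}]=1 .
\end{equation}
Condition \eqref{eq:M1} says that a shock, measured in units of the size of the other shocks, cannot be predicted from their direction. It does most of the identifying work. Condition \eqref{eq:M2} fixes the relative scales of the columns. It also removes certain rotations of pairs, such as the sum and difference of two identically distributed symmetric shocks.

\subsection{Global identification of $B$}

Let $\iota_1,\dots,\iota_n$ be the coordinate vectors. Let $\mathcal Q$ be the set of orthogonal matrices that have $\iota_i$ or $-\iota_i$ among their columns for every non-Gaussian shock $i$. These matrices reorder the shocks, change their signs, and rotate the Gaussian shocks among themselves.

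\begin{theorem}[Identification from directions]\label{thm:main}
Let $n\ge5$ and let Assumptions~\ref{as:xi} and~\ref{as:tau} hold. A nonsingular matrix $C$ satisfies \eqref{eq:M1} and \eqref{eq:M2} if and only if
\[
C=cBQ\qquad\text{for some $c>0$ and $Q\in\mathcal Q$.}
\]
\end{theorem}
\noindent\textit{Proof.} See Appendix~\ref{app:main}.

The mechanism is easiest to see when $n\ge6$. Take a candidate impact vector $b$, written in the coordinates of the true shocks. Any pair of true shocks has a linear combination that does not move along $b$. Three disjoint pairs give three independent combinations, and we let $h$ be a product of powers of their absolute values, with exponents summing to $-1$. Condition \eqref{eq:M1} then separates into $\chi_1(s_1)+\chi_2(s_2)+\chi_3(s_3)=0$, where $\chi_l(s)$ is the mean of the candidate shock weighted by the $s$th power of combination $l$. The individual exponents can vary although their sum is fixed, and this forces every $\chi_l$ to vanish. The result is a regression restriction on the unscaled shocks, to which a Kagan--Linnik--Rao argument applies.

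\begin{corollary}[Identification of the SVAR]\label{cor:svar}
Let $n\ge5$. Suppose that two structures of the form \eqref{eq:svar}, the second marked by tildes, satisfy Assumptions~\ref{as:xi} and~\ref{as:tau} and the same part of Assumption~\ref{as:centre}. If they generate the same law of $(y_t)$, then:
\begin{enumerate}[(i)]
\item they have the same coefficients $\nu,A_1,\dots,A_p$;
\item $\tilde B=cBQ$ for some $c>0$ and $Q\in\mathcal Q$;
\item $\tilde\xi_t$ has the law of $Q'\xi_t$.
\end{enumerate}
Every matrix in (ii) arises from such a structure. Hence $B$ is identified up to signs, ordering and one overall scale if and only if at most one shock is Gaussian.
\end{corollary}
\noindent\textit{Proof.} See Appendix~\ref{app:cors}.

The relative impulse responses to every non-Gaussian shock are thus identified at all horizons. So is the path $\varepsilon_{i,t}$ of that shock, up to sign and scale. We make no claim about $\tau_t$ itself.

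\begin{remark}[Shock-specific volatility]\label{rem:garch}
Suppose that $\varepsilon_{i,t}=\tau_t\sigma_{i,t}\xi_{i,t}$, where the $\sigma_{i,t}>0$ are arbitrary functions of past observations, as in a multivariate GARCH model. The proof of part (i) is unchanged. Conditionally on the observed past, Theorem~\ref{thm:main} applies with $B\diag(\sigma_t)$ in place of $B$. Every non-Gaussian impact vector therefore remains identified up to sign and scale.
\end{remark}

\subsection{Proxy identification of the target shock}

As in \citet{junare}, an external instrument can give one of the identified shocks an economic name. Its covariance with the shocks is distorted by volatility, so we use its covariance with their signs.

\begin{corollary}[Target shock]\label{cor:proxy}
Under the conditions of Theorem~\ref{thm:main}, let shock $1$ be non-Gaussian. Let $m_t$ be integrable and independent of $\xi_{-1,t}$, with $\cov(m_t,\sgn\xi_{1,t})>0$. For any solution $C$ of \eqref{eq:M1}--\eqref{eq:M2}, exactly one index $j$ has $\cov(m_t,\sgn e_{j,t})\ne0$. Column $j$ of $C$, multiplied by the sign of this covariance, is a positive multiple of $B\iota_1$.
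\end{corollary}
\noindent\textit{Proof.} See Appendix~\ref{app:cors}.

\section{Behavior in small systems}\label{sec:small}

With constant volatility, two variables are enough for identification. With unrestricted volatility, three are not.

\begin{proposition}[Failure with two or three variables]\label{prop:small}
For $n=2$ and $n=3$ there are two structures that generate the same law of $(y_t)$, satisfy Assumptions~\ref{as:xi} and~\ref{as:tau} and both parts of Assumption~\ref{as:centre}, and have no Gaussian shock, but whose first two impact vectors differ in direction by $45^\circ$.
\end{proposition}
\noindent\textit{Proof.} See Appendix~\ref{app:small}.

With four variables we have a local result under a smoothness condition.

\begin{assumption}\label{as:smooth}
Each $f_i$ is positive on $\R$ and absolutely continuous, with $\int(1+|x|)|f_i'(x)|\,dx<\infty$.
\end{assumption}

Let $\mathcal K$ be the class of cones that are intersections of at most $n$ open half-spaces through the origin. For two laws on $\R^n$ put
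\[
\|P-P'\|_{\mathcal K}=\sup_{K\in\mathcal K}|P(K)-P'(K)| .
\]
This distance depends only on the laws of the directions. Let $P_0$ be the law of $B\xi_t$, so that $\Prob(u_t\in K)=P_0(K)$ for $K\in\mathcal K$. We measure errors in the impact vectors by
\[
d(C,B)=\inf_\Lambda\|\Lambda C^{-1}B-I_n\| ,
\]
where $\Lambda$ ranges over products of a permutation matrix and a nonsingular diagonal matrix.

\begin{proposition}[Local identification with a linear bound]\label{prop:local}
Let $n\ge4$, let Assumptions~\ref{as:xi} and~\ref{as:smooth} hold, and let at most one shock be Gaussian. There are constants $\epsilon,L>0$ with the following property. If $C$ is nonsingular with $d(C,B)<\epsilon$, and $P$ is the law of $C\eta$ for any vector $\eta$ with independent components, then
\[
d(C,B)\le L\,\|P-P_0\|_{\mathcal K}.
\]
\end{proposition}
\noindent\textit{Proof.} See Appendix~\ref{app:local}.

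An observationally equivalent structure has $\|P-P_0\|_{\mathcal K}=0$, so the impact vectors are locally identified when $n=4$. We do not know whether they are globally identified in that case.

\section{Minimum-distance estimation}\label{sec:est}

Fix constants $\bar c,\delta_0>0$ and a compact set of nonsingular matrices. Let $\Theta$ consist of all $\vartheta=(C,F_1,\dots,F_n)$ such that $C$ lies in this set and each law $F_i$ has mean zero, unit variance, a density bounded by $\bar c$, and an absolute moment of order $2+\delta_0$ bounded by $\bar c$. Let $P_\vartheta$ be the law of $C\eta$ for independent $\eta_i\sim F_i$. Let $\hat P_T$ be the empirical law of the residuals $\hat u_1,\dots,\hat u_T$.

Choose $\hat\vartheta\in\Theta$, as a measurable function of the directions of the residuals, so that
\begin{equation}\label{eq:md}
\|\hat P_T-P_{\hat\vartheta}\|_{\mathcal K}\le\inf_{\vartheta\in\Theta}\|\hat P_T-P_\vartheta\|_{\mathcal K}+T^{-1}.
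\end{equation}
Its matrix component is the estimator $\hat B$.

\begin{proposition}[Consistency and rate]\label{prop:est}
Let $n\ge5$, let Assumptions~\ref{as:xi} and~\ref{as:tau} hold, let the true parameter lie in $\Theta$, and let at most one shock be Gaussian. Suppose that either
\begin{enumerate}[(a)]
\item $\hat u_t=u_t$; or
\item the residuals use $\sqrt T$-consistent estimates of $\nu,A_1,\dots,A_p$, $\sup_t\E|y_t|<\infty$, and $\tau_t$ is bounded below by a positive constant.
\end{enumerate}
Then $d(\hat B,B)\to0$ in probability. Under Assumption~\ref{as:smooth}, $d(\hat B,B)=O_p(T^{-1/2})$.
\end{proposition}
\noindent\textit{Proof.} See Appendix~\ref{app:est}.

In case (a), $\hat B$ is the same function of $\xi_1,\dots,\xi_T$ for every volatility process, so the conclusions hold uniformly over all of them. In case (b), least squares supplies the first-stage estimates under Assumption~\ref{as:centre}(a) and the usual stationarity and moment conditions.

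\begin{remark}[Exact tests]
In case (a) and at $C=B$, the signs of $e_{j,1},\dots,e_{j,T}$ are i.i.d.\ and independent of the directions of $e_{-j,1},\dots,e_{-j,T}$. Permuting these signs across dates gives a test of $B=C$ with exact level in finite samples, whatever the volatility and however close the shocks are to Gaussian.
\end{remark}

\section{Conclusion}\label{sec:concl}

Common volatility invalidates moment conditions on which non-Gaussian SVARs often rely, and endogenous volatility can invalidate the covariance and proxy restrictions as well. In systems with five or more variables it does not affect which impact vectors are identified. The directions of the innovations determine every non-Gaussian impact vector, and under smoothness they do so at the parametric rate.

Three questions remain. The first is global identification with exactly four variables. The second is whether Assumption~\ref{as:centre} can be weakened, so as to allow skewed $\xi_t$ together with volatility that shifts the conditional mean. The third is practical: the estimator \eqref{eq:md} establishes the attainable rate, but we have given neither a fast algorithm nor a limiting distribution for it.

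\appendix

\section{Preliminary notation and standard facts}\label{app:prelim}

We drop the time index when only one date is involved. We write $|\cdot|$ for the Euclidean norm and $\lesssim$ for inequality up to a constant. We set $x_+^s=x^s$ for $x>0$ and $x_+^s=0$ otherwise. Let $\psi_i$ be the logarithm of the characteristic function of $\xi_i$ near the origin. It is twice continuously differentiable, and $\psi_i'(0)=0$. If $\psi_i''$ is constant near the origin, then $\xi_i$ is Gaussian.

\begin{enumerate}[(F1)]
\item \emph{Mellin transforms.} Let $\mu$ be a signed measure on $(0,\infty)$ with $\int(x^a+x^b)\,d|\mu|<\infty$, where $a<b$. Then $\int x^s\,d\mu$ is continuous on the strip $a\le\Re s\le b$ and analytic inside it. A function with these two properties that vanishes on a real interval, or on a segment of the boundary, vanishes on the whole strip. A finite measure is determined by its Mellin transform on one vertical line of absolute convergence.

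\item \emph{Landau's theorem} \citep[Chapter II, Theorem 5b]{widder}. Let $\mu$ be a finite positive measure on $(0,\infty)$ and let $s_0>0$. If $\int x^s\,d\mu$ is finite for $0<s<s_0$ and infinite for $s>s_0$, then it has no analytic continuation to a neighborhood of $s_0$.

\item \emph{Additive equations.} Suppose that $\chi_1(s_1)+\chi_2(s_2)+\chi_3(s_3)=0$ on a small disc in a plane $s_1+s_2+s_3=\text{const}$. If the $\chi_l$ are differentiable, their derivatives there equal one common constant. If they are only continuous, the disc is centered at the origin and $\chi_l(0)=0$, then near zero they equal one common linear function, by Cauchy's equation.

\item \emph{Negative moments.} If $W\in\R^d$ has a bounded density, then $\sup_a\E|W+a|^s<\infty$ for $-d<s\le0$. Hence, under Assumption~\ref{as:xi},
\[
\E\bigl[|\xi_i|^k|v'\xi|^s\bigr]<\infty\qquad\text{for $v\ne0$, $k\in\{0,1,2\}$, $-1<s\le0$.}
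\]
Indeed, if $v_l\ne0$ for some $l\ne i$, integrate over $\xi_l$ first. Otherwise the expectation is a multiple of $\E|\xi_i|^{k+s}$.

\item \emph{Cones determine directions.} Suppose that an integrable function on $\R^d$ integrates to zero over every intersection of at most $d$ open half-spaces through the origin. Then it integrates to zero against every bounded function of degree zero. This holds because the sets $\{\pm x_d>0,\ x_i>a_i|x_d|\text{ for all }i<d\}$ are such intersections, and they are the upper orthants in the coordinates $x_i/|x_d|$.
\end{enumerate}

\section{Proofs}\label{app:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

We first solve \eqref{eq:M1} for a single candidate shock $q'\xi$ with impact vector $b$.

\begin{lemma}[Regression on directions]\label{lem:reg}
Let $n\ge5$, let $\xi$ satisfy Assumption~\ref{as:xi}, and let $q'b=1$. Suppose that
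\begin{equation}\label{eq:R}
\E[(q'\xi)\,h(\xi)]=0
\end{equation}
for every $h$ of degree $-1$ that is invariant under translations along $b$ and makes the integrand integrable. Then $q=b/|b|^2$. Moreover, with $S=\{i:b_i\ne0\}$, one of the following holds:
\begin{enumerate}[(a)]
\item $S$ has one element;
\item every shock in $S$ is Gaussian;
\item $S=\{i,l\}$, neither shock is Gaussian, and $b_i\psi_i'(b_lt)+b_l\psi_l'(-b_it)=0$ for small $t$;
\item $n=5$, $S=\{1,\dots,5\}$, no shock is Gaussian, and $b$ is a multiple of a vector that depends only on the law of $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: separation of variables.} For an index set $I$, let $H_I$ be the space of vectors that are supported on $I$ and orthogonal to $b$. Let $P_I$ be the orthogonal projection onto $H_I$. Then $P_Ix$ depends only on $x_I$ and is invariant under translations along $b$. Call $I$ \emph{free} if $H_I\ne\{0\}$. Every set with at least two elements is free, and so is $\{l\}$ when $b_l=0$.

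For a free set $I$ and a bounded function $g$ of degree zero on $H_I$, define
\[
M_{I,g}(s)=\E\bigl[g(P_I\xi)|P_I\xi|^s\bigr],\qquad
N_{I,g}(s)=\E\bigl[(q'\xi)\,g(P_I\xi)|P_I\xi|^s\bigr].
\]
In $N_{I,g}$ we may replace $q'\xi$ by $q_I'\xi_I$, because the other shocks have mean zero and are independent of $\xi_I$. By (F4) and the finite variances, both functions are analytic on $-1<\Re s<1$ and continuous up to $s=1$. Put
\[
\chi_I(s)=N_{I,1}(s)/M_{I,1}(s)\qquad(-1<s\le1).
\]
This function is real analytic on $(-1,1)$, and $\chi_I(0)=\E[q'\xi]=0$.

Let $I$ and $J$ be disjoint free sets and let $-1<s<0$. Apply \eqref{eq:R} to $h(x)=g(P_Ix)|P_Ix|^s|P_Jx|^{-1-s}$. Independence and (F4) give integrability, and
\[
N_{I,g}(s)\,M_{J,1}(-1-s)+M_{I,g}(s)\,N_{J,1}(-1-s)=0 .
\]
The choice $g=1$ gives
\begin{equation}\label{eq:reflect}
\chi_I(s)=-\chi_J(-1-s)\qquad(-1<s<0).
\end{equation}
For general $g$ it follows that $N_{I,g}M_{I,1}=N_{I,1}M_{I,g}$ on $(-1,0)$, and this identity extends by analyticity. Thus, whenever $I$ and its complement are both free,
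\begin{equation}\label{eq:K}
\E\bigl[(q'\xi)\,F(P_I\xi)\bigr]=\chi_I(s)\,\E\bigl[F(P_I\xi)\bigr]
\end{equation}
for $-1<s\le1$ and every $F$ of degree $s$ that is bounded on the unit sphere of $H_I$. If $\E|\xi|^r<\infty$, the definition of $\chi_I$ and identity \eqref{eq:K} extend in the same way to $s\le r-1$.

\medskip
\emph{Step 2: $q$ is proportional to $b$.} Let $I$ be a pair and let $v\in H_I$. Equation \eqref{eq:K} with $F(x)=v'x$ gives $q'v=\chi_I(1)\,\E[v'\xi]=0$. These vectors $v$ span $b^\perp$, so $q=b/|b|^2$. Rescaling, we assume from now on that $q=b$. We also assume that $|S|\ge2$, since otherwise (a) holds.

\medskip
\emph{Step 3: $\chi_I$ vanishes for every pair or triple $I\subset S$, unless $n=|S|=5$.} Suppose first that $b_l=0$ for some $l$. Then $J=\{l\}$ is free, and $\chi_J=0$ because $q_l=0$. By \eqref{eq:reflect} and analyticity, $\chi_I=0$.

Suppose next that $n\ge6$. Take any three disjoint pairs $I_1,I_2,I_3$ and negative exponents with $s_1+s_2+s_3=-1$. Apply \eqref{eq:R} to $h(x)=\prod_l|P_{I_l}x|^{s_l}$ and divide by $\prod_lM_{I_l,1}(s_l)$. This gives
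\[
\chi_{I_1}(s_1)+\chi_{I_2}(s_2)+\chi_{I_3}(s_3)=0 .
\]
By (F3), analyticity and $\chi_{I_l}(0)=0$, there is a constant $\alpha$ with $\chi_{I_l}(s)=\alpha s$ for $l=1,2,3$. The displayed sum then equals $-\alpha$, so $\alpha=0$. Hence $\chi_I=0$ for every pair, and by \eqref{eq:reflect} also for every triple.

\medskip
\emph{Step 4: consequences of Step 3.} Let $I\subset S$ be a pair or triple with $\chi_I=0$, and let $v\in H_I$ be nonzero. By \eqref{eq:K}, $\E[(b'\xi)(\pm v'\xi)_+^s]=0$ for $0<s<1$. By (F1), $\E[b'\xi\mid v'\xi]=0$. Hence $\E[(b'\xi)e^{\im v'\xi}]=0$, which for small $v\in H_I$ reads
\begin{equation}\label{eq:klr}
\sum_{i\in I}b_i\psi_i'(v_i)=0 .
\end{equation}
If $I$ is a triple, apply (F3) in the variables $b_iv_i$, whose sum is zero. It shows that each $\psi_i''$, $i\in I$, is constant near zero. So (b) holds if $|S|\ge3$. If $S=\{i,l\}$, then \eqref{eq:klr} is the equation in (c). Its derivative is $\psi_i''(b_lt)=\psi_l''(-b_it)$, so either both shocks are Gaussian or neither is. Thus (b) or (c) holds.

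It remains to treat $n=|S|=5$. In that case \eqref{eq:K} holds for every pair and every triple. For a triple $I$, the three vectors $P_I\iota_i$, $i\in I$, are pairwise linearly independent in the plane $H_I$, because $b_I$ has no zero entry.

\medskip
\emph{Step 5: if $n=|S|=5$, all moments are finite.} Suppose that $r^*=\sup\{r:\E|\xi|^r<\infty\}$ is finite. Then $r^*\ge2$. After relabeling and a change of sign, $\E(\xi_1)_+^r=\infty$ for all $r>r^*$. Take $I=\{1,2,3\}$ and write $P=P_I$. Let $V_1\ge V_2$ be the two largest of $|\xi_1|,|\xi_2|,|\xi_3|$. Bounding by sums of products of two independent factors gives
\begin{equation}\label{eq:second}
\E V_2^r<\infty\quad(0<r<2r^*),\qquad \E[V_2V_1^s]<\infty\quad(0<s<r^*).
\end{equation}

Let $K\subset H_I$ be a closed cone that does not contain $\omega P\iota_i$, where $\omega\in\{-1,1\}$. If $P\xi\in K$, the distance from $\xi_iP\iota_i$ to $K$ is at most $\sum_{l\in I\setminus\{i\}}|\xi_l|$. Therefore
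\begin{equation}\label{eq:cone}
(\omega\xi_i)_+\lesssim V_2\qquad\text{on the event }\{P\xi\in K\}.
\end{equation}

Since $P\xi$ has a density on $H_I$, some closed cone $K_0$ contains none of the six vectors $\pm P\iota_i$ and has positive probability. Let $g_0$ be its indicator. By \eqref{eq:cone}, $V_1\lesssim V_2$ on $\{P\xi\in K_0\}$. By \eqref{eq:second}, $M_{I,g_0}$ and $N_{I,g_0}$ are then analytic on $0<\Re s<2r^*-1$, and the first is positive for real $s$. Hence $\chi_I=N_{I,g_0}/M_{I,g_0}$ continues analytically to a neighborhood of $r^*-1$.

Now let $K_1$ be a closed cone that contains $P\iota_1$ in its interior and none of the other five vectors. Let $g_1$ be its indicator. Write $b_I'\xi_I=b_1(\xi_1)_++W$. By \eqref{eq:cone}, $|W|\lesssim V_2$ on $\{P\xi\in K_1\}$. For $0<s<r^*-1$, equation \eqref{eq:K} gives
\[
b_1\,\E\bigl[(\xi_1)_+\,g_1(P\xi)|P\xi|^s\bigr]=\chi_I(s)M_{I,g_1}(s)-\E\bigl[W g_1(P\xi)|P\xi|^s\bigr].
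\]
The right side is analytic near $r^*-1$, by \eqref{eq:second}. The expectation on the left is the Mellin transform of a finite positive measure. It is infinite for $s>r^*-1$: when $\xi_2,\xi_3$ are bounded and $\xi_1$ is large, $P\xi$ lies in $K_1$ and $\xi_1\lesssim|P\xi|$. This contradicts (F2).

\medskip
\emph{Step 6: the first nonzero cumulant.} By Step 5, \eqref{eq:K} holds for all $s>0$. If a pair $J$ lies in a triple $I$, the choice $F(x)=|P_Jx|^s$ shows that $\chi_I=\chi_J$ on $(0,\infty)$. Any two triples are linked by a chain of triples sharing pairs, so all triples have the same function $\chi$.

Suppose that (b) fails. The normal law is determined by its moments, so there is a least order $k+1\ge3$ at which some shock has a nonzero cumulant. Let $\kappa_1,\dots,\kappa_5$ be the cumulants of that order. Let $I$ be a triple and $v\in H_I$. Since $b'v=0$, the moment--cumulant formula gives
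\[
\E[(b'\xi)(v'\xi)^k]=\sum_{i\in I}b_i\kappa_iv_i^k,\qquad \E(v'\xi)^k=\gamma_k|v|^k,
\]
where $\gamma_k$ is the $k$th standard normal moment. By \eqref{eq:K},
\begin{equation}\label{eq:cum}
\sum_{i\in I}b_i\kappa_iv_i^k=\chi(k)\gamma_k|v|^k\qquad(v\in H_I).
\end{equation}
The three coordinates $v_i$ are pairwise non-proportional linear forms on a plane, so their $j$th powers are linearly independent for every $j\ge2$. If $k$ were odd, then $\gamma_k=0$ and all $\kappa_i$ would vanish. So $k$ is even.

Apply the Laplacian of the plane $H_I$ to \eqref{eq:cum} $k/2-1$ times, and use $|P_I\iota_i|^2=1-b_i^2/|b_I|^2$. Comparing the coefficients of $v_i^2$ gives
\[
b_i\kappa_i\bigl(1-b_i^2/|b_I|^2\bigr)^{k/2-1}=\lambda\qquad\text{for all triples $I$ and all $i\in I$},
\]
with a single constant $\lambda$. It is nonzero because some $\kappa_i$ is, and so every $\kappa_i$ is nonzero. If $k>2$, the display shows that $|b_I|$ is the same for all triples containing a given index, so all $|b_i|$ are equal. Whether $k=2$ or $k>2$, the product $b_i\kappa_i$ therefore does not depend on $i$. Thus $b$ is a multiple of $(1/\kappa_1,\dots,1/\kappa_5)'$, and (d) holds.
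\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Sufficiency.} If $Q\in\mathcal Q$, then $Q'\xi$ has independent standardized components and so satisfies \eqref{eq:weak}. For $C=cBQ$ we have $e=(\tau/c)Q'\xi$, and \eqref{eq:M1}--\eqref{eq:M2} follow.

\medskip
\emph{Necessity: block structure.} Let $C$ satisfy \eqref{eq:M1} and put $R=B^{-1}C$, so that $e=\tau R^{-1}\xi$. Let $b$ be column $j$ of $R$ and let $q'$ be row $j$ of $R^{-1}$. The functions of $x$ that are invariant along $b$ are exactly the functions of $(R^{-1}x)_{-j}$. Hence \eqref{eq:M1} implies \eqref{eq:R}, and Lemma~\ref{lem:reg} applies to every column of $R$. Since $q$ is proportional to $b$ and orthogonal to the other columns, the columns of $R$ are mutually orthogonal. In particular, the supports of two columns cannot meet in exactly one index.

Suppose that some column is of type (d). Then no shock is Gaussian, and no other column is of type (d), since it would be proportional to the first. None is of type (a), by the remark on supports. So the other four columns are of type (c), and any two of their supports are equal or disjoint. Two columns with equal supports would span a coordinate plane, which is not orthogonal to the column of type (d). This leaves four disjoint pairs among five indices, which is impossible.

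Every column is therefore supported on the Gaussian shocks, on one non-Gaussian shock, or on two non-Gaussian shocks. In the last case, any other column that meets this pair has the same support, and nonsingularity forces exactly two such columns. Write $R=Q\diag(d_1,\dots,d_n)$ with $Q$ orthogonal and $d_j>0$, and put $z=Q'\xi$. The coordinates of $z$ split into independent blocks. Each block is either a single coordinate or a rotated pair of non-Gaussian shocks, and each has a bounded density.

\medskip
\emph{Necessity: no rotated pairs.} Suppose, after relabeling and sign changes, that
\[
z_1=a_1\xi_1+a_2\xi_2,\qquad z_2=a_2\xi_1-a_1\xi_2,\qquad a_1a_2\ne0,\quad a_1^2+a_2^2=1,
\]
with $\xi_1,\xi_2$ non-Gaussian. At least three coordinates of $z$ remain. If they contain a rotated pair, let $J$ be that pair; otherwise let $J$ be any two of them. Let $k$ be a further remaining index. Then $(z_1,z_2)$, $z_k$ and $z_J$ are independent.

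Apply \eqref{eq:M2} to the indices $1$ and $k$, with $h=(\pm z_2)_+^s|z_J|^{-2-s}$ and $-1<s<0$. This is integrable by (F4). Canceling $\E|z_J|^{-2-s}$ gives
\[
\E\bigl[z_1^2(\pm z_2)_+^s\bigr]=(d_1/d_k)^2\,\E\bigl[(\pm z_2)_+^s\bigr].
\]
By (F1), $\E[z_1^2\mid z_2]$ is constant. Computing $\E[z_1^2e^{\im tz_2}]/\E[e^{\im tz_2}]$ shows that
\[
a_1^2\psi_1''(a_2t)+a_2^2\psi_2''(-a_1t)+\bigl(a_1\psi_1'(a_2t)+a_2\psi_2'(-a_1t)\bigr)^2
\]
is constant for small $t$. By Lemma~\ref{lem:reg}(c), the squared term vanishes and $\psi_1''(a_2t)=\psi_2''(-a_1t)$. Hence $\psi_1''$ is constant near zero and $\xi_1$ is Gaussian, a contradiction. Thus $Q\in\mathcal Q$.

\medskip
\emph{Necessity: scales.} The coordinates of $z$ are now independent. Since $n-2\ge3$, (F4) gives $\E|z_{-jk}|^{-2}<\infty$. Condition \eqref{eq:M2} with $h=|z_{-jk}|^{-2}$ gives $d_j=d_k$. Hence $C=cBQ$.
\end{proof}

\subsection{Proofs of Corollaries~\ref{cor:svar} and~\ref{cor:proxy}}\label{app:cors}

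\begin{proof}[Proof of Corollary~\ref{cor:svar}]
\emph{Part (i).} Let $\mu_t=\nu+\sum_lA_ly_{t-l}$, and define $\tilde\mu_t$ in the same way. Condition on the observed past. Under Assumption~\ref{as:centre}(a), both $\mu_t$ and $\tilde\mu_t$ equal the conditional mean of $y_t$.

Under Assumption~\ref{as:centre}(b), each open half-space whose boundary passes through $\mu_t$ or $\tilde\mu_t$ has conditional probability $1/2$. So the slab $\{y:w'\mu_t<w'y<w'\tilde\mu_t\}$ has conditional probability zero for every rational $w$. If $\mu_t\ne\tilde\mu_t$, these slabs cover all points off the line through $\mu_t$ and $\tilde\mu_t$. Then $B\xi_t$ would lie on a line determined by the past, although it has a density and is independent of the past. Hence $\mu_t=\tilde\mu_t$ almost surely in both cases.

If the coefficients differed, there would be an almost sure relation $w_0+\sum_{l\ge1}w_l'y_{t-l}=0$ with $w_l\ne0$ for some $l\geq1$. For the least such $l$, $w_l'u_{t-l}$ would be a function of earlier observations. But its sign is that of $w_l'B\xi_{t-l}$, which is nondegenerate and independent of them.

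\emph{Part (ii).} By part (i), $u_t$ has the same law in both structures. Conditions \eqref{eq:M1}--\eqref{eq:M2} depend only on this law, and they hold at $C=\tilde B$. Theorem~\ref{thm:main} gives $\tilde B=cBQ$. Conversely, $u_t=(\tau_t/c)(cBQ)(Q'\xi_t)$ is an admissible structure for every $c>0$ and $Q\in\mathcal Q$.

\emph{Part (iii).} This is the argument of \citet{kotlarski}. The vectors $z=Q'\xi$ and $\tilde\xi$ have independent components, and their directions have the same law. For $|s|<1$ put $\rho_i^\pm(s)=\E(\pm z_i)_+^s/\E(\pm\tilde\xi_i)_+^s$. Then $\rho_i^\pm(0)=1$. For any three indices, any signs and $s_1+s_2+s_3=0$, the product of the three ratios equals one. By (F3) applied to the logarithms, and analyticity, $\rho_i^\pm(s)=a^s$ for a common $a>0$. By (F1), $z_i$ has the law of $a\tilde\xi_i$, and the unit variances give $a=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:proxy}]
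By Theorem~\ref{thm:main}, $C=cBQ$ and $\sgn e_j=\sgn(Q'\xi)_j$. One column of $Q$ is $\pm\iota_1$, and its covariance has the same sign. The other coordinates of $Q'\xi$ are functions of $\xi_{-1}$, so they are independent of $m_t$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:small}}\label{app:small}

\begin{proof}
Take independent variables: $U_1,U_2$ uniform on $[-1,1]$, $G$ with density $g^2e^{-g}/2$ on $(0,\infty)$, and $L_3$ with the Laplace density $e^{-|x|}/2$. The vector $(U_1+U_2,\,U_1-U_2)/2$ is uniform on $\{|x_1|+|x_2|\le1\}$. Its product with $G$, which we call $(L_1,L_2)$, therefore has density
\[
\int_{|x_1|+|x_2|}^\infty\frac1{2g^2}\cdot\frac{g^2e^{-g}}2\,dg=\frac14e^{-|x_1|-|x_2|}.
\]
So $L_1,L_2,L_3$ are independent Laplace variables, and
\[
\begin{pmatrix}L_1\\L_2\\L_3\end{pmatrix}
=G\begin{pmatrix}1/2&1/2&0\\1/2&-1/2&0\\0&0&1\end{pmatrix}
\begin{pmatrix}U_1\\U_2\\L_3/G\end{pmatrix}.
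\]
The left side is a structure with constant volatility and a diagonal impact matrix. The right side is a structure with volatility $G$ and independent shocks $U_1,U_2,L_3/G$. The last shock has density $\frac32(1+|x|)^{-4}$. All six shocks are symmetric and non-Gaussian, with bounded densities and finite variances. Standardize them and let $y_t=u_t$ be i.i.d.\ copies of the displayed vector. For $n=2$, drop the third coordinate.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:local}}\label{app:local}

\begin{proof}
Let $D$ be a small matrix with zero diagonal and put $z=(I_n+D)\xi$. For an index $j$ and an intersection $K$ of at most $n-1$ open half-spaces through the origin of $\R^{n-1}$, define
\[
\Gamma_{j,K}(D)=\cov\bigl(\ind\{z_j>0\},\,\ind\{z_{-j}\in K\}\bigr).
\]
Then $\Gamma_{j,K}(0)=0$. We show that these functions have a jointly injective derivative at zero.

\medskip
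\emph{The derivative.} Let $f(x)=\prod_if_i(x_i)$. Assumption~\ref{as:smooth} gives $\int|x||\nabla f|<\infty$. Linear changes of variables act continuously on $L^1$, and $\det(I_n+D)=1+O(\|D\|^2)$. The fundamental theorem of calculus therefore shows that the density of $z$ is
\[
f(x)-\sum_{i\ne k}D_{ik}\,x_k\,\partial_if(x)+o(\|D\|)\qquad\text{in }L^1 .
\]
Terms with $i,k\ne j$ do not affect the covariance to first order. Integrating the others over $x_j$ shows that the derivative of $\Gamma_{j,K}$ in direction $D$ is
\begin{equation}\label{eq:deriv}
\int_K\sum_{k\ne j}w_k(x_k)\prod_{l\ne j,k}f_l(x_l)\,dx_{-j},\qquad w_k(x)=\alpha_kxf_k(x)-\beta_kf_k'(x),
\end{equation}
where $\alpha_k=f_j(0)D_{jk}$ and $\beta_k=\E[(\xi_j)_+]D_{kj}$. Note that $\int w_k=0$ and $\int(1+|x|)|w_k|<\infty$.

\medskip
\emph{Injectivity.} Fix $j$ and suppose that \eqref{eq:deriv} vanishes for all $K$. By (F5), its integrand is orthogonal to every bounded function of degree zero. Since $n\ge4$, any $k\ne j$ belongs to a triple $I$ that avoids $j$. Use the functions $\prod_{k\in I}(\pm x_k)_+^{\im t_k}$ with small real $t_k$ summing to zero. For every choice of signs this gives
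\[
\sum_{k\in I}\chi_k^\pm(t_k)=0,\qquad \chi_k^\pm(t)=\frac{\int(\pm x)_+^{\im t}\,w_k(x)\,dx}{\int(\pm x)_+^{\im t}f_k(x)\,dx}.
\]
Hence $\chi_k^+=\chi_k^-$, and $\int w_k=0$ gives $\chi_k^\pm(0)=0$. By (F3), $\chi_k^\pm(t)=\gamma\,\im t$ for small $t$ and some constant $\gamma$. So
\[
\int(\pm x)_+^s\,w_k(x)\,dx=\gamma s\int(\pm x)_+^sf_k(x)\,dx
\]
on a segment of the imaginary axis. By (F1) on the strip $0\le\Re s\le1$, this holds on the whole imaginary axis. There the right side equals $-\gamma\int(\pm x)_+^s(xf_k)'\,dx$, by integration by parts. By (F1) again, $w_k=-\gamma(xf_k)'$. In particular $\gamma$ is real, and almost everywhere
\[
(\gamma x-\beta_k)f_k'(x)=-(\alpha_kx+\gamma)f_k(x).
\]

If $\gamma\ne0$, then $(\log f_k)'=-\alpha_k/\gamma+a/(x-\beta_k/\gamma)$ for some constant $a$. Since $f_k$ is positive and continuous, $a=0$. Then $f_k$ is an exponential function on all of $\R$, which is not integrable. So $\gamma=0$ and $\beta_kf_k'=\alpha_kxf_k$. If shock $k$ is non-Gaussian, this forces $\alpha_k=\beta_k=0$, that is, $D_{jk}=D_{kj}=0$. Every pair of indices contains a non-Gaussian shock. So if \eqref{eq:deriv} vanishes for all $j$ and $K$, then $D=0$.

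\medskip
\emph{The bound.} Since $D$ ranges over a finite-dimensional space, finitely many pairs $(j,K)$ already give an injective derivative. Hence $\|D\|\lesssim\sup_{j,K}|\Gamma_{j,K}(D)|$ for small $D$. If $d(C,B)$ is small, we can choose $\Lambda$ so that $\Lambda C^{-1}B=I_n+D$ with $D$ small and zero on the diagonal. Under $P$ the coordinates of $\Lambda C^{-1}x$ are independent, so the covariance that defines $\Gamma_{j,K}$ is zero. Under $P_0$ it equals $\Gamma_{j,K}(D)$. It is formed from the probabilities of three sets in $\mathcal K$, so $|\Gamma_{j,K}(D)|\le3\|P-P_0\|_{\mathcal K}$. Finally, $d(C,B)\le\|D\|$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:est}}\label{app:est}

\begin{proof}
\emph{The empirical law.} Let $P_T$ be the empirical law of $u_1,\dots,u_T$. On $\mathcal K$ it agrees with the empirical law of the i.i.d.\ vectors $B\xi_t$. Since $\mathcal K$ is a Vapnik--Chervonenkis class, $\|P_T-P_0\|_{\mathcal K}=O_p(T^{-1/2})$ \citep[Sections 2.5--2.6]{vw}.

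In case (b), let $x_t=(1,y_{t-1}',\dots,y_{t-p}')'$. With probability arbitrarily close to one, $|B^{-1}\hat u_t/\tau_t-\xi_t|\le\delta|x_t|$ for all $t\le T$, where $\delta$ is a large constant times $T^{-1/2}$. Consider a half-space whose unit normal in the coordinates of $\xi$ is $w$. If it contains exactly one of $\hat u_t$ and $u_t$, then $|w'\xi_t|\le\delta|x_t|$. Take a $\delta$-net of the unit sphere with $O(\delta^{-n})$ points, and let $w_0$ be a point of the net nearest to $w$. Then
\begin{equation}\label{eq:flip}
|w_0'\xi_t|\le\delta(|x_t|+|\xi_t|).
\end{equation}
Let $l$ index a largest coordinate of $w_0$ in absolute value, so that $|\xi_t|\lesssim|w_0'\xi_t|+|\xi_{-l,t}|$. For small $\delta$, \eqref{eq:flip} implies $|w_0'\xi_t|\lesssim\delta(|x_t|+|\xi_{-l,t}|)$. Since $f_l$ is bounded, the probability of \eqref{eq:flip} given $\mathcal F_{t-1}$ is at most $\pi_t=L_0\delta(1+|x_t|)$, with $L_0$ independent of $w_0$.

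Let $N(w_0)$ count the dates $t\leq T$ at which \eqref{eq:flip} holds. Iterated conditioning gives $\E\exp\bigl(N(w_0)-2\sum_t\pi_t\bigr)\le1$. A union bound over the net gives
\[
\max_{w_0}N(w_0)\le2\sum_t\pi_t+O_p(\log T)=O_p(T^{1/2}).
\]
Each set in $\mathcal K$ involves at most $n$ half-spaces, so $\|\hat P_T-P_T\|_{\mathcal K}=O_p(T^{-1/2})$. In both cases, \eqref{eq:md} now gives
\begin{equation}\label{eq:fit}
\|P_{\hat\vartheta}-P_0\|_{\mathcal K}\le2\|\hat P_T-P_0\|_{\mathcal K}+T^{-1}=O_p(T^{-1/2}).
\end{equation}

\medskip
\emph{Consistency.} Give the laws $F_i$ the weak topology. The set $\Theta$ is compact, because the density and moment bounds survive weak limits, and the moment bound preserves means and variances. For each $K\in\mathcal K$, the map $\vartheta\mapsto P_\vartheta(K)$ is continuous, because the boundary of $K$ is a null set.

Let $\vartheta_m\in\Theta$ have matrix components $C_m$ and satisfy $\|P_{\vartheta_m}-P_0\|_{\mathcal K}\to0$. By (F5), any limit point has the same law of directions as $P_0$. Its matrix therefore satisfies \eqref{eq:M1}--\eqref{eq:M2}. By Theorem~\ref{thm:main}, it equals $cBQ$ with $Q$ a signed permutation. Hence $d(C_m,B)\to0$. Together with \eqref{eq:fit}, this shows that $d(\hat B,B)\to0$ in probability.

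\medskip
\emph{Rate.} Under Assumption~\ref{as:smooth}, Proposition~\ref{prop:local} applies to $C=\hat B$ and $P=P_{\hat\vartheta}$ with probability tending to one. With \eqref{eq:fit}, it gives $d(\hat B,B)=O_p(T^{-1/2})$.
\end{proof}

\end{document}
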